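\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bX}{\mathbf X}
\newcommand{\bl}{\boldsymbol\lambda}

\title{An elementary proof of the Kramers' type law for the first collision of two self-stabilizing diffusions and of their particle approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jabir and Tugaut determined, at the zero-noise limit, when and where two self-stabilizing diffusions attracted by different wells first collide. We give a short proof of their theorem which uses no large deviations principle and no exit-time theorem. The pair is coupled with one stationary diffusion in a convex potential. A first and a second moment estimate show that the range of this diffusion fills the sublevel sets of the potential, and the collision takes place when these sets reach the diagonal. The same argument covers the particle systems and the exact collisions in dimension one. The wells may be degenerate.
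\end{abstract}

\noindent{\bf Key words:} Collision-times; McKean--Vlasov diffusions; Small noise; Synchronous coupling.

\smallskip
\noindent{\bf 2020 AMS subject classifications:} Primary: 60H10. Secondary: 60J60, 60K35.

\section{Introduction}

\subsection{Setting}

This paper concerns the first encounter of two independent self-stabilizing diffusions in $\RR^d$,
\begin{equation}\label{model}
\begin{aligned}
dX_t&=\sigma\,dB_t-\nabla V(X_t)\,dt-\alpha(X_t-m^X_t)\,dt,&X_0&=x_1,\\
dY_t&=\sigma\,d\widetilde B_t-\nabla V(Y_t)\,dt-\alpha(Y_t-m^Y_t)\,dt,&Y_0&=x_2,
\end{aligned}
\end{equation}
where $B$ and $\widetilde B$ are independent Brownian motions, $m^X_t=\EE X_t$ and $m^Y_t=\EE Y_t$. Their particle approximations are
\begin{equation}\label{particles}
\begin{aligned}
dX^{j}_t&=\sigma\,dB^j_t-\nabla V(X^{j}_t)\,dt-\alpha(X^{j}_t-m^X_t)\,dt,&X^j_0&=x_1,\\
dY^{j}_t&=\sigma\,d\widetilde B^j_t-\nabla V(Y^{j}_t)\,dt-\alpha(Y^{j}_t-m^Y_t)\,dt,&Y^j_0&=x_2,
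\end{aligned}
\qquad 1\le j\le N,
\end{equation}
where the $2N$ Brownian motions are independent and now $m^X_t=\frac1N\sum_jX^j_t$, $m^Y_t=\frac1N\sum_jY^j_t$. For \eqref{particles} we fix an index $i$ and write $(X,Y,B,\widetilde B)$ for $(X^i,Y^i,B^i,\widetilde B^i)$. Then \eqref{model} holds for both models, and we call the self-stabilizing model \emph{the case $N=\infty$}.

The assumptions are those of \cite{JT22}.

\smallskip
\noindent$(\mathbf A)$-$(i)$ $V$ is $\mathcal C^2$ and uniformly convex outside a ball, and $\nabla V$ has polynomial growth.

\noindent$(\mathbf A)$-$(ii)$ $V$ has exactly two local minimizers $\lambda_1\neq\lambda_2$, and both are strict.

\noindent$(\mathbf A)$-$(iii)$ The interaction potential is $F(x)=\frac\alpha2|x|^2$, and $c:=\alpha+\theta>0$, where $\theta$ is the infimum over $\RR^d$ of the smallest eigenvalue of $\nabla^2V$.

\noindent$(\mathbf A)$-$(iv)$ The flow $\dot\phi_t=-\nabla V(\phi_t)$ satisfies $\phi_t(x_k)\to\lambda_k$ as $t\to\infty$, for $k=1,2$.

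\smallskip
Both models then have a unique strong solution, with moments bounded on bounded time intervals (see \cite[Theorem 2.13]{HIP} for $N=\infty$). Since $V$ is not convex, $-\alpha<\theta<0$. The two orbits in $(\mathbf A)$-$(iv)$ have different limits and so never meet, whence
\[
\varepsilon_0:=\tfrac12\inf_{t\ge0}|\phi_t(x_1)-\phi_t(x_2)|>0 .
\]
The first collision-time at radius $\varepsilon$ is
\[
C=C_{\varepsilon,N}(\sigma):=\inf\{t\ge0:|X_t-Y_t|\le2\varepsilon\}.
\]
Throughout, $0<\sigma\le1$ and
\[
t_h:=\exp(2h/\sigma^2).
\]
An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $\sigma\to0$, the other parameters being fixed. The letter $K$ denotes constants which do not depend on $\sigma$.

\subsection{First collision-times viewed through the range of a stationary process}

The asymptotics of $C$ were obtained by Jabir and Tugaut \cite{JT22} from the exit theorem of Freidlin and Wentzell \cite{FW}, which Herrmann, Imkeller and Peithmann \cite{HIP} had extended to self-stabilizing diffusions. That theorem requires a domain which is stable under the noiseless flow, and the set $\{|x-y|>2\varepsilon\}$ need not be stable. The proof in \cite{JT22} therefore fixes a candidate collision point and builds stable domains around it from the ascending flows, distinguishing cases according to its position. It then recovers $C$ by covering arguments. The two models are treated separately, and the long-time control of $\EE X_t$ is taken from \cite{T21}. The revised version \cite{JT26} allows non-reversible dynamics, and it too applies the Freidlin--Wentzell estimates to specially constructed domains. Aleksian and Villeneuve \cite{AV} showed that these estimates survive small time-dependent perturbations of the coefficients, again for stable domains.

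We use no exit problem. Set
\[
U(x,y):=V(x)-V(\lambda_1)+F(x-\lambda_1)+V(y)-V(\lambda_2)+F(y-\lambda_2).
\]
Then $\nabla^2U\ge c\,{\rm Id}$, and $U$ attains its minimum $0$ at $a:=(\lambda_1,\lambda_2)$. While $(m^X,m^Y)$ is close to $a$, the pair $(X,Y)$ shadows the \emph{stationary} diffusion with potential $U$. Up to time $t_h$, that diffusion stays near $\{U\le h\}$ and spends a long time near each point of $\{U<h\}$. So the collision occurs at the first level $h$ for which $\{U\le h\}$ touches the diagonal, and at the point of contact.

Several ingredients are borrowed. Freezing the mean and coupling synchronously is Tugaut's method \cite{T19}, also used in \cite{JT22}. Passing through the particle system to study the nonlinear process appears in \cite{T12}, and an energy barrier of order $N$ appears in \cite[Lemma 4.2]{JT22}; see \cite{Mon} for confinement of particles at fixed noise. Lemma \ref{harnack} is a form of Wang's Harnack inequality \cite{Wang}, with the coupling proof of \cite{ATW}. Moment bounds for the hitting times of a stationary process are classical. Everything we need is proved below, apart from well-posedness, the invariance of Gibbs measures and textbook tools.

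\subsection{Main results}

The function
\[
H_0(\lambda):=U(\lambda,\lambda)=2V(\lambda)-V(\lambda_1)-V(\lambda_2)+F(\lambda-\lambda_1)+F(\lambda-\lambda_2)
\]
is uniformly convex. Let $\lambda_0$ be its minimizer and $H:=H_0(\lambda_0)$. We have $H>0$, because $a$ is not on the diagonal.

\begin{thm}\label{main1}
Let $N=\infty$. For every $\delta>0$ there is $\varepsilon_\delta>0$ such that, for all $0<\varepsilon\le\varepsilon_\delta$,
\begin{equation}\label{law}
\lim_{\sigma\to0}\PP\Big\{e^{\frac2{\sigma^2}(H-\delta)}<C<e^{\frac2{\sigma^2}(H+\delta)},\ \ \max\big(|X_C-\lambda_0|,|Y_C-\lambda_0|\big)\le\delta\Big\}=1 .
\end{equation}
\end{thm}

\begin{thm}\label{main2}
For every $\delta>0$ there are $\varepsilon_\delta>0$ and $N_\delta<\infty$ such that \eqref{law} holds for the particle systems, for all $N\ge N_\delta$, $1\le i\le N$ and $0<\varepsilon\le\varepsilon_\delta$.
\end{thm}

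Letting $\varepsilon\to0$ gives Theorems 1.3 and 1.5 of \cite{JT22}. The second of these is worded with ``$N$ large enough'' placed before ``$\delta>0$''. It has to be read with $N$ depending on $\delta$, since Proposition \ref{order} shows that it is false otherwise. Our $N_\delta$ does not depend on $\varepsilon$, so the limit $\varepsilon\to0$ can be taken at fixed $N$, as in \cite{JT22}.

\subsection{Organization of the paper}

Section \ref{sec:flows} contains three estimates on stochastic gradient flows. Section \ref{sec:means} shows that the means stay near the wells. Section \ref{sec:collision} proves both theorems at once, and Section \ref{sec:1d} observes that the proof covers exact collisions when $d=1$. The appendix, which is not used in the proofs, explains why $N$ must depend on $\delta$.

\subsection{Discussion on the scope}

We do not assume that $\nabla^2V(\lambda_k)$ is invertible, nor that $\lambda_k$ is an isolated critical point, since $(\mathbf A)$ grants neither. We do rely on explicit Gibbs measures, and we make no claim about the non-reversible models of \cite{JT26}.

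\section{On stochastic gradient flows}\label{sec:flows}

Let $\Phi\in\mathcal C^2(\RR^n)$ grow at least quadratically and satisfy $\nabla^2\Phi\ge\rho\,{\rm Id}$ for some $\rho\in\RR$. Consider
\begin{equation}\label{flow}
dz_t=\sigma\,d\cW_t-\nabla\Phi(z_t)\,dt,
\end{equation}
where $\cW$ is a Brownian motion. The generator is $\cL=\frac{\sigma^2}2\Delta-\nabla\Phi\cdot\nabla$, and $\PP_y$ denotes the law of the solution started at $y$. This diffusion does not explode, and the finite measure $\mu(dy)=e^{-2\Phi(y)/\sigma^2}dy$ is invariant \cite[Section 2.2]{Royer}.

Suppose that $z'$ solves \eqref{flow} with the same $\cW$ and an additional drift $e_t$. The noise cancels in $z-z'$, so Gr\"onwall's lemma gives
\begin{equation}\label{compare}
|z_t-z'_t|\le e^{-\rho(t-s)}|z_s-z'_s|+\int_s^te^{-\rho(t-u)}|e_u|\,du,\qquad s\le t .
\end{equation}

\subsection{Two general inequalities}

\begin{lem}\label{cutoff}
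Let $f:\RR^n\to[0,1]$ be $\mathcal C^2$ and equal to $1$ outside a compact set, and let $\tau=\inf\{s\ge0:f(z_s)=1\}$. For every Borel set $Q$ and every $t\ge0$,
\[
\int_Q\PP_y\{\tau\le t\}\,\mu(dy)\le\int_Qf\,d\mu+t\int_{\RR^n}(\cL f)^+\,d\mu .
\]
\end{lem}

\begin{proof}
By It\^o's formula, $\PP_y\{\tau\le t\}\le\EE_yf(z_{t\wedge\tau})\le f(y)+\int_0^t\EE_y(\cL f)^+(z_s)\,ds$. Integrate over $Q$, enlarge $Q$ to $\RR^n$ in the last term, and use the invariance of $\mu$.
\end{proof}

\begin{lem}\label{harnack}
Suppose $\rho\ge-\alpha$. If the event $\Gamma$ depends only on the path after time $1$, then
\[
\PP_x(\Gamma)^2\le\exp\big((1+\alpha)^2|x-y|^2/\sigma^2\big)\,\PP_y(\Gamma),\qquad x,y\in\RR^n .
\]
\end{lem}

\begin{proof}
Let $z$ start at $y$, and put $\beta=(1+\alpha)|x-y|$. Let $z'$ start at $x$ and solve \eqref{flow} with the additional drift $e=\beta(z-z')/|z-z'|$ until it meets $z$. Afterwards set $z'=z$ and $e=0$. Before the meeting, $\frac d{dt}|z-z'|\le\alpha|z-z'|-\beta$. Thus $|z-z'|$ decreases at speed at least $|x-y|$, and $z'=z$ from time $1$ on. By Girsanov's theorem, $z'$ has law $\PP_x$ under the density
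\[
\mathcal E=\exp\Big(-\frac1\sigma\int_0^1e_t\cdot d\cW_t-\frac1{2\sigma^2}\int_0^1|e_t|^2dt\Big),
\]
and $\EE\,\mathcal E^2\le e^{\beta^2/\sigma^2}$. Apply the Cauchy--Schwarz inequality to $\PP_x(\Gamma)=\EE[\mathcal E\,\mathbf 1_\Gamma(z)]$.
\end{proof}

\subsection{The range of a stationary flow in a convex potential}

Assume now that $\rho>0$ and $\min\Phi=\Phi(y_*)=0$. Let $\nu$ be $\mu$ normalized to a probability measure, and let $\xi$ be the solution of \eqref{flow} with $\xi_0\sim\nu$ independent of the noise. For every non-empty open set $O$, Laplace's method and an integration by parts give, respectively,
\begin{equation}\label{laplace}
\lim_{\sigma\to0}\frac{\sigma^2}2\log\nu(O)=-\inf_O\Phi,
\qquad
\rho\int|y-y_*|^2\,d\nu\le\int(y-y_*)\cdot\nabla\Phi\,d\nu=\frac{n\sigma^2}2 .
\end{equation}

\begin{prop}\label{range}
$(a)$ If $0<h<h'$, then w.h.p.\ $\Phi(\xi_t)<h'$ for all $t\le t_h$.

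\noindent
$(b)$ Let $p\in\RR^n$, let $\eta,\gamma,T>0$ and let $h>\Phi(p)+\gamma$. Then w.h.p.\ the set $\{t\in[T,t_h]:|\xi_t-p|<\eta\}$ has Lebesgue measure at least $t_\gamma$.
\end{prop}

\begin{proof}
$(a)$ Fix $h''\in(h,h')$. Take $f=g(\Phi)$, where $g:\RR\to[0,1]$ is smooth, vanishes on $(-\infty,h'']$ and equals $1$ on $[h',\infty)$. Both $f$ and $\cL f$ are bounded uniformly in $\sigma$ and vanish outside $O=\{\Phi>h''\}$. By Lemma \ref{cutoff} with $Q=\RR^n$, the probability of failure is at most $(1+Kt_h)\nu(O)$. This tends to $0$ by \eqref{laplace}.

$(b)$ Take $f(y)=(\eta-|y-p|)^+$ and $I=\int_T^{t_h}f(\xi_t)\,dt$. Then $\EE I=(t_h-T)\nu(f)$, and \eqref{laplace} gives
\[
\liminf_{\sigma\to0}\frac{\sigma^2}2\log\EE I\ge h-\Phi(p)>\gamma .
\]
The function $f$ is $1$-Lipschitz. So for $y$ in its support, \eqref{compare} and \eqref{laplace} yield
\[
|\EE_yf(z_s)-\nu(f)|\le e^{-\rho s}\int|y-y'|\,\nu(dy')\le Ke^{-\rho s}.
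\]
Multiplying by $f(y)$ and integrating against $\nu$ gives ${\rm Cov}(f(\xi_t),f(\xi_{t+s}))\le Ke^{-\rho s}\nu(f)$. Hence ${\rm Var}\,I\le(2K/\rho)\,\EE I$. By Chebyshev's inequality, $I\ge\frac12\EE I\ge\eta\,t_\gamma$ w.h.p. The set in the statement has measure at least $I/\eta$.
\end{proof}

\section{On the confinement of the means}\label{sec:means}

The two populations are handled in the same way, so we consider the first and write $\lambda=\lambda_1$, $\phi_t=\phi_t(x_1)$ and $m=m^X$. In this section the constants $K$ do not depend on $N$ either.

\begin{lem}\label{finite}
For every $T>0$ there is $K$ such that $\EE\sup_{t\le T}|X_t-\phi_t|^2\le K\sigma^2$ for all $N\le\infty$.
\end{lem}

\begin{proof}
The drift of $D=X-\phi$ is $-[\nabla(V+F)(X)-\nabla(V+F)(\phi)]+\alpha(m-\phi)$, and $V+F$ is convex. By It\^o's formula,
\[
|D_t|^2\le\alpha\int_0^t\big(|D_s|^2+|m_s-\phi_s|^2\big)\,ds+\sigma^2d\,t+2\sigma\int_0^tD_s\cdot dB_s .
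\]
Jensen's inequality, with exchangeability when $N<\infty$, gives $\EE|m_s-\phi_s|^2\le\EE|D_s|^2$. Gr\"onwall's lemma then gives $\EE|D_t|^2\le K\sigma^2$ on $[0,T]$. Doob's inequality, applied in the same display, bounds the supremum.
\end{proof}

For $\bx=(x^1,\dots,x^N)\in\RR^{dN}$, put $\bar x=\frac1N\sum_jx^j$ and $\|\bx\|=|\bx|/\sqrt N$. Let $\bl=(\lambda,\dots,\lambda)$. The vector $\bX=(X^1,\dots,X^N)$ solves \eqref{flow} with the potential
\[
\Upsilon(\bx)=\sum_{j=1}^N\Big(V(x^j)-V(\lambda)+\frac\alpha2|x^j-\bar x|^2\Big),
\]
which satisfies $\nabla\Upsilon(\bl)=0$ and $\nabla^2\Upsilon\ge-\alpha\,{\rm Id}$. Note that $|m_t-\lambda|\le\|\bX_t-\bl\|$.

\begin{prop}\label{confine}
For every $\kappa>0$ there are $b,T>0$ with the following properties.

\noindent
$(a)$ As $\sigma\to0$, $\ \sup_{N<\infty}\PP\{\|\bX_t-\bl\|\ge\kappa\text{ for some }t\in[T,t_{bN}]\}\to0$.

\noindent
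$(b)$ If $N=\infty$ and $\sigma$ is small enough, then $|m_t-\lambda|\le\kappa$ for all $t\ge T$.
\end{prop}

\begin{proof}
We may assume that $\kappa$ is small.

\smallskip\noindent
{\bf Step 1. A barrier of order $N$.} Put $s=\|\bx-(\bar x,\dots,\bar x)\|$, so that $\|\bx-\bl\|^2=|\bar x-\lambda|^2+s^2$. Expanding each $V(x^j)$ around $\bar x$, the linear terms cancel and we get
\[
\Upsilon(\bx)\ge N\Big(V(\bar x)-V(\lambda)+\frac c2s^2\Big).
\]
As a function of $(\bar x,s)\in\RR^{d+1}$, the bracket has a strict local minimum, equal to $0$, at $(\lambda,0)$. So there is $b>0$, independent of $N$, such that
\[
\Upsilon\ge4bN\quad\text{on}\quad S:=\{\kappa/2\le\|\bx-\bl\|\le\kappa\}.
\]
Choose $r\in(0,\kappa/2)$ so small that $2(1+\alpha)^2r^2\le b$ and $V(x)-V(\lambda)+\frac\alpha2r^2\le b$ whenever $|x-\lambda|\le r$. Then $\Upsilon\le bN$ on $Q:=\{\max_j|x^j-\lambda|\le r\}$. The volume of $Q$ is the $N$-th power of a positive constant. The volume of $S$ is at most $\int e^{N\kappa^2-|\bx-\bl|^2}d\bx=(e^{\kappa^2}\pi^{d/2})^N$. Hence, for $\mu(d\bx)=e^{-2\Upsilon/\sigma^2}d\bx$,
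\[
\mu(S)/\mu(Q)\le K^Ne^{-6bN/\sigma^2}.
\]

\smallskip\noindent
{\bf Step 2. Proof of $(a)$.} Take $f(\bx)=g(\|\bx-\bl\|^2)$, where $g$ is smooth and non-decreasing, vanishes on $(-\infty,\kappa^2/4]$ and equals $1$ on $[\kappa^2,\infty)$. Since $-\nabla\Upsilon(\bx)\cdot(\bx-\bl)\le\alpha|\bx-\bl|^2$,
\[
\cL f\le2\alpha g'\,\|\bx-\bl\|^2+\sigma^2\Big(d\,g'+\frac2Ng''\,\|\bx-\bl\|^2\Big)\le K\mathbf 1_S .
\]
Let $\Gamma$ be the event that $\|\bX_t-\bl\|\ge\kappa$ for some $t\in[1,t_{bN}]$. As $f=0$ on $Q$, Lemma \ref{cutoff} shows that some $\by\in Q$ satisfies
\[
\PP_{\by}(\Gamma)\le K\,t_{bN}\,\mu(S)/\mu(Q)\le K^Ne^{-4bN/\sigma^2}.
\]
If $\|\bx-\bl\|\le r$, then $(1+\alpha)^2|\bx-\by|^2\le4(1+\alpha)^2r^2N\le2bN$. Lemma \ref{harnack} therefore gives
\[
\PP_{\bx}(\Gamma)^2\le\big(Ke^{-2b/\sigma^2}\big)^N,
\]
which tends to $0$ uniformly in $N$. Finally, choose $T>1$ with $|\phi_{T-1}-\lambda|\le r/2$. By Lemma \ref{finite}, $\PP\{\|\bX_{T-1}-\bl\|>r\}\le K\sigma^2$. The Markov property at time $T-1$ gives $(a)$.

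\smallskip\noindent
{\bf Step 3. Proof of $(b)$.} Write $m^N$ for the empirical mean of $\bX$, and $m^\infty$ for the mean of the self-stabilizing diffusion. Fix $\sigma$ so small that the supremum in $(a)$ is at most $\frac12$, and fix $t\ge T$. For large $N$ we have $t\le t_{bN}$, so $\PP\{|m^N_t-\lambda|\le\kappa\}\ge\frac12$. Since $m^\infty_t$ is deterministic, it suffices to show that $m^N_t\to m^\infty_t$ in probability as $N\to\infty$.

We use the usual coupling \cite{Szn}. Let $\widehat\bX$ consist of the $N$ independent copies of the self-stabilizing diffusion driven by $B^1,\dots,B^N$, and let $\widehat m$ be their empirical mean. Then $\widehat\bX$ solves the equation of $\bX$ with the additional drift $\alpha(m^\infty-\widehat m)$ in each component. By \eqref{compare},
\[
|m^N_t-\widehat m_t|\le\|\bX_t-\widehat\bX_t\|\le\alpha\int_0^te^{\alpha(t-u)}|m^\infty_u-\widehat m_u|\,du .
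\]
By independence, $\EE|m^\infty_u-\widehat m_u|^2=O(1/N)$ uniformly in $u\le t$. The convergence follows.
\end{proof}

\section{On the first collision of the diffusions and of the particles}\label{sec:collision}

Let $N\le\infty$, and put $Z=(X,Y)$, $M=(m^X,m^Y)$ and $\cW=(B,\widetilde B)$. Equation \eqref{model} reads
\[
dZ_t=\sigma\,d\cW_t-\nabla U(Z_t)\,dt+\alpha(M_t-a)\,dt .
\]
Let $\xi$ be the stationary solution of \eqref{flow} with $\Phi=U$ and the same $\cW$, with $\xi_0$ independent of all the Brownian motions.

\begin{lem}\label{couple}
For every $\eta>0$ there are $T>0$ and $N_0<\infty$ such that, for $N_0\le N\le\infty$, w.h.p.
\[
|M_t-a|\le\eta\quad\text{and}\quad|Z_t-\xi_t|\le\eta\qquad\text{for all }t\in[T,t_{H+1}].
\]
\end{lem}

\begin{proof}
Put $\kappa=\eta/(2+2\alpha/c)$. Take $b$ and $T$ from Proposition \ref{confine}, valid for both populations, and take $N_0\ge(H+1)/b$. Then w.h.p.\ $|M_t-a|\le2\kappa$ on $[T,t_{H+1}]$. Enlarge $T$ so that $(\phi_T(x_1),\phi_T(x_2))$ is within $\kappa$ of $a$. By Lemma \ref{finite} and \eqref{laplace}, $|Z_T-\xi_T|\le2\kappa$ w.h.p. Now \eqref{compare}, with $\rho=c$, gives $|Z_t-\xi_t|\le2\kappa+2\alpha\kappa/c=\eta$ on $[T,t_{H+1}]$.
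\end{proof}

For fixed $N$, the coupling error $\eta$ may be much larger than $\varepsilon$. The next lemma closes this gap: the two processes cannot spend a long time close together without colliding. Write $R_t=|X_t-Y_t|$, and let
\[
v_t=\nabla V(Y_t)-\nabla V(X_t)+\alpha(Y_t-m^Y_t)-\alpha(X_t-m^X_t)
\]
be the drift of $X-Y$.

\begin{lem}\label{miss}
Let $A,T>0$ and $\tau=\inf\{t\ge T:R_t\le2\varepsilon\text{ or }|v_t|\ge A\}$. If $\sigma^2(d-1)\le2\varepsilon$, then
\[
\EE\int_T^\tau e^{-(A+2)R_t/\sigma^2}\,dt\le1 .
\]
\end{lem}

\begin{proof}
On $[T,\tau)$, the process $R$ has quadratic variation $2\sigma^2dt$ and drift at most $|v_t|+\sigma^2(d-1)/R_t\le A+1$. Put $k=(A+2)/\sigma^2\ge1$. By It\^o's formula, the drift of $e^{-kR}$ is at least
\[
\big(\sigma^2k^2-(A+1)k\big)e^{-kR}=k\,e^{-kR}\ge e^{-kR}.
\]
Since $0\le e^{-kR}\le1$, optional stopping at $\tau\wedge t$ and monotone convergence give the claim.
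\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
We may assume that $\delta<\min(1,H)$. Put $p=(\lambda_0,\lambda_0)$, so that $U(p)=H$.

\smallskip\noindent
{\bf Step 1. Choice of the constants.} As $\gamma\downarrow0$, the compact sets
\[
\mathcal K_\gamma=\{(x,y):|x-y|\le4\gamma,\ U(x,y)\le H+3\gamma\}
\]
decrease to $\{p\}$. Fix $\gamma\in(0,\delta/3)$ such that
\begin{equation}\label{contact}
|z-p|<\delta/2\quad\text{and}\quad U(z)>H-\delta/2\qquad\text{for all }z\in\mathcal K_\gamma .
\end{equation}
Fix $A$, depending only on $V$ and $\alpha$, such that $|v_t|<A$ whenever $|M_t-a|\le1$ and $Z_t$ is within distance $1$ of $\{U\le H+1\}$. Put $\eta=\gamma/(4A+8)$, and take $T$ and $N_\delta:=N_0$ from Lemma \ref{couple}. Put $\varepsilon_\delta=\min(\gamma,\varepsilon_0/2)$.

Let $0<\varepsilon\le\varepsilon_\delta$ and $N_\delta\le N\le\infty$. By Lemma \ref{finite}, Lemma \ref{couple} and Proposition \ref{range}, the event $\mathcal G$ on which all of the following hold has high probability:
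\begin{enumerate}
\item[(1)] $C>T$;
\item[(2)] $|M_t-a|\le\eta$ and $|Z_t-\xi_t|\le\eta$ for $t\in[T,t_{H+2\gamma}]$;
\item[(3)] $U(\xi_t)<H+3\gamma$ for $t\le t_{H+2\gamma}$, and $U(\xi_t)<H-\delta/2$ for $t\le t_{H-\delta}$;
\item[(4)] during $[T,t_{H+2\gamma}]$, the process $\xi$ spends a time at least $t_\gamma$ within distance $\eta$ of $p$.
\end{enumerate}

\smallskip\noindent
{\bf Step 2. Upper bound.} On $\mathcal G\cap\{C>t_{H+2\gamma}\}$, properties (2) and (3) show that the time $\tau$ of Lemma \ref{miss} is at least $t_{H+2\gamma}$. By (2) and (4), we have $R_t\le4\eta$ during a time at least $t_\gamma$ in $[T,t_{H+2\gamma}]$. On this event, therefore,
\[
\int_T^\tau e^{-(A+2)R_t/\sigma^2}\,dt\ge t_\gamma\,e^{-4(A+2)\eta/\sigma^2}=e^{\gamma/\sigma^2}.
\]
By Lemma \ref{miss} and Markov's inequality, the event has probability at most $e^{-\gamma/\sigma^2}$ for small $\sigma$. So w.h.p.\ $C\le t_{H+2\gamma}<t_{H+\delta}$.

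\smallskip\noindent
{\bf Step 3. Location and lower bound.} On $\mathcal G\cap\{C\le t_{H+2\gamma}\}$, properties (1) and (2) give $|Z_C-\xi_C|\le\eta$. The two components of $\xi_C$ are thus at distance at most $2\varepsilon+2\eta\le4\gamma$, and (3) gives $\xi_C\in\mathcal K_\gamma$. By \eqref{contact}, $|Z_C-p|\le\eta+\delta/2\le\delta$ and $U(\xi_C)>H-\delta/2$. By (3), the last inequality forces $C>t_{H-\delta}$. This proves \eqref{law}.
\end{proof}

\section{One-dimensional case}\label{sec:1d}

When $d=1$, the choice $\varepsilon=0$ gives the exact collision-time $C=\inf\{t\ge0:X_t=Y_t\}$. The next result recovers Theorems 5.2 and 5.3 of \cite{JT22}, again with $N$ depending on $\delta$.

\begin{thm}
If $d=1$, Theorems \ref{main1} and \ref{main2} also hold with $\varepsilon=0$.
\end{thm}

\begin{proof}
The positivity of $\varepsilon$ was used only in Lemma \ref{miss}. If $d=1$ and $\varepsilon=0$, then $X-Y$ keeps its sign on $[T,\tau)$. So the drift of $R$ there is $\pm v_t$, and the proof of that lemma is unchanged.
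\end{proof}

\appendix
\section{On the dependence of $N$ on $\delta$}

For finite $N$, a tagged particle drags the empirical mean along, which lowers the cost. Finite-$N$ costs for exit-times are studied in \cite{T20}. The following proposition shows that no single $N$ can serve for all $\delta$. It applies, for instance, to $V(x)=x^4/4-x^2/2$.

\begin{prop}\label{order}
Suppose that $x_k=\lambda_k$ and that $\nabla^2V(\lambda_k)$ is positive definite, for $k=1,2$. Put
\[
\delta_N=\frac\alpha{4N}\big(|\lambda_0-\lambda_1|^2+|\lambda_0-\lambda_2|^2\big)>0 .
\]
For every large $N<\infty$ and every $\varepsilon>0$, w.h.p.\ $C\le t_{H-\delta_N}$.
\end{prop}

\begin{proof}
We use the notation of Section \ref{sec:means}. We first show that $\nabla^2\Upsilon$ is positive definite on $\{\|\bx-\bl\|\le2\kappa\}$, for some $\kappa>0$ independent of $N$. Its quadratic form is
\[
\sum_j\big(w^j\cdot\nabla^2V(x^j)w^j+\alpha|w^j-\bar w|^2\big),
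\]
which is at least $c|\mathbf w|^2$ if $\bar w=0$. Suppose $\bar w\ne0$. If $\nabla^2V(x^j)\ge\beta\,{\rm Id}$ with $\beta>-\alpha$, the $j$-th term is at least $\frac{\alpha\beta}{\alpha+\beta}|\bar w|^2$. We can always take $\beta=\theta$. We can take a fixed $\beta>0$ when $x^j$ lies in a suitable fixed ball around $\lambda$, and this fails for a proportion $O(\kappa^2)$ of the indices. So the sum is positive when $\kappa$ is small.

For a large constant $L$, the $\mathcal C^2$ function $\Upsilon+L\big((\|\bx-\bl\|^2-\kappa^2)^+\big)^3$ is then uniformly convex on $\RR^{dN}$. It has minimum $0$ at $\bl$, and it equals $\Upsilon$ on $\{\|\bx-\bl\|\le\kappa\}$. Do the same for the second population, and let $\Phi$ be the sum of the two potentials, defined on $\RR^{2dN}$.

Let $N$ be large. By Lemma \ref{finite} and Proposition \ref{confine}, w.h.p.\ both populations stay in their balls of radius $\kappa$ up to time $t_H$. Until then they coincide with the solution of \eqref{flow} started at the minimizer of $\Phi$. By \eqref{compare} and \eqref{laplace}, w.h.p.\ this solution stays forever within $\varepsilon/2$ of the stationary one.

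Let $\mathbf p$ be the configuration with both $i$-th particles at $\lambda_0$ and all the others at their wells. For large $N$ it lies in the two balls, and $\Phi(\mathbf p)=H-2\delta_N$. By Proposition \ref{range}$(b)$, w.h.p.\ the stationary solution comes within $\varepsilon/2$ of $\mathbf p$ by time $t_{H-\delta_N}$. At that moment $|X_t-Y_t|\le2\varepsilon$.
\end{proof}

\end{document}
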